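# A universal disc of convergence for the perturbation series of the elliptic Calogero–Moser model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues and eigenfunctions of the quantum elliptic Calogero–Moser model are power series in the nome $p$. We prove that they all converge in one disc $|p|<p_0$, where $p_0$ is an absolute constant. It does not depend on the state, on the number of particles, or on the coupling $g>0$.

## 1. Introduction

### The model

Let $N\ge2$, $g>0$ and $|p|<1$. Put
$$\theta(t)=2\sin\frac t2\prod_{n\ge1}\frac{(1-p^ne^{it})(1-p^ne^{-it})}{(1-p^n)^2},\qquad \Delta(x)=\prod_{j<l}\theta(x_j-x_l),$$
$$V(t)=-(\log\theta)''(t)=\frac1{4\sin^2(t/2)}-2\sum_{n\ge1}\frac{np^n}{1-p^n}\cos nt. \tag{1}$$
Up to an additive constant holomorphic in $|p|<1$, $V$ is the Weierstrass function with periods $2\pi$ and $2\pi\tau$, where $p=e^{2\pi i\tau}$. The Hamiltonian is
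$$H(p)=-\frac12\sum_j\partial_{x_j}^2+g(g-1)\sum_{j<l}V(x_j-x_l),\qquad x\in(\mathbb R/2\pi\mathbb Z)^N.$$
We write $\Delta_0$ for the value of $\Delta$ at $p=0$, and similarly for other series in $p$. Define differential operators $D_k$ by
$$D(u)f=\sum_{k=0}^N(-1)^ku^{N-k}D_kf=\frac1{\Delta(x)}\prod_{j}\bigl(u+i\partial_{x_j}+ig\,\partial_{y_j}\bigr)\,\Delta(y)f(x)\Big|_{y=x}.$$
Direct computation gives $\Delta^{-g}H\Delta^g=\frac12D_1^2-D_2$. We use two standard facts.

**(F1)** The operators $D_k$ commute ([R], [H]; see [KT, §4.2]).

**(F2)** Let $\Lambda$ be the space of symmetric Laurent polynomials in $e^{ix_1},\dots,e^{ix_N}$. It has a basis of Jack polynomials $J_\lambda$, indexed by the dominant vectors $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$. We normalize them by $J_\lambda(0)=1$. They are triangular in the monomial basis and orthogonal for the weight $|\Delta_0|^{2g}$. Their coefficients are rational in $g$, and are regular and nonnegative for $g>0$. At $p=0$,
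$$D(u)J_\lambda=\prod_j(u-a_j)\,J_\lambda,\qquad a_j=\lambda_j+\tfrac g2(N+1-2j).$$
See [M, VI.3 and VI.10] and [KS].

The perturbation series are defined by the following standard lemma (compare [KT], [LNS]).

**Lemma 1.** *For each dominant $\lambda$ there are unique formal series $\psi_\lambda\in\Lambda[[p]]$ and $P_\lambda(u)=\sum_k(-1)^kd_k(p)u^{N-k}$ such that*
$$D(u)\psi_\lambda=P_\lambda(u)\psi_\lambda,\qquad \psi_\lambda(x;0)=J_\lambda(x),\qquad \psi_\lambda(0;p)=1.$$
*The coefficient of each power of $p$ is a real-analytic function of $g>0$ with values in a fixed finite-dimensional space.*

*Proof.* For $f\in\Lambda$, each coefficient of $\Delta\cdot D(u)f$ is alternating, hence is $\Delta_0$ times an element of $\Lambda$. Since $\Delta/\Delta_0$ is a unit of $\Lambda[[p]]$, the operator $D(u)$ acts on $\Lambda[[p]]$.

Choose $u_*$ so that at $p=0$ the eigenvalues of $D(u_*)$ on the $J_\mu$ are distinct. The Rayleigh–Schrödinger recursion gives a unique normalized eigenvector $\psi_\lambda$ of $D(u_*)$ that reduces to $J_\lambda$. Its eigenspace is $\mathbb C[[p]]\psi_\lambda$, because the lowest term of any element of that eigenspace is a multiple of $J_\lambda$. By (F1), $\psi_\lambda$ is a joint eigenvector.

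Each order of the recursion involves finitely many $J_\mu$, and its denominators remain nonzero for nearby $g$. This gives the last assertion. ∎

The energy is $E_\lambda(p)=\frac12d_1^2-d_2=\sum_kE_{\lambda,k}p^k$. The wave function is $\Psi_\lambda=|\Delta_0|^g(\Delta/\Delta_0)^g\psi_\lambda$.

### Previous results

Takemura [T1, Theorems 3.6 and 3.8] proved that for each $\lambda$ the series converge for small $p$ when $N=2$ and $g\in\{2,3,\dots\}$, and when $N=3$ and $g=2$. For other $N$ and integer $g$, his result is conditional on a conjecture about the Bethe equations.

The best general result I know is due to Komori and Takemura [KT]. Using Kato–Rellich theory, they proved convergence for all $N$ and $g>0$, and also for other root systems. Their radius depends on $\lambda$, $N$ and $g$. For rational $g$ they also obtain a real interval of analyticity common to all states. That interval shrinks with $N$ and with the denominator of $g$, and it gives no lower bound for the radius of convergence at a degenerate level.

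Langmann [L] found explicit series and proved their convergence in special cases. Langmann, Noumi and Shiraishi [LNS] proved convergence for the relativistic model, for each fixed $\lambda$ and under a nonresonance condition on the coupling.

There are two obstacles to a uniform radius. The norm of $H(p)-H(0)$ is of order $|g(g-1)|N^2|p|$. Also, for $N\ge3$ the unperturbed levels can be degenerate or arbitrarily close, even at fixed total momentum.

### The new result

**Theorem.** *There is an absolute constant $p_0\in(0,\frac1{10}]$ such that the following hold for every $N\ge2$, every real $g>0$ and every dominant $\lambda$.*

**(a)** *The series $d_1,\dots,d_N$, and hence $E_\lambda$, converge absolutely for $|p|\le p_0$. If $g\ge1$, then*
$$P_\lambda(u)=\prod_j\bigl(u-a_j-g\,\delta_j(p)\bigr),\qquad |\delta_j(p)|\le\frac{|p|}{32\,p_0},$$
*where each $\delta_j$ is holomorphic in $|p|<p_0$.*

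**(b)** *The series $\psi_\lambda(x;p)$ converges locally uniformly on*
$$\{(x,p)\in\mathbb C^N\times\mathbb C:\ |p|<p_0,\ \ |p|\,e^{|\operatorname{Im}(x_j-x_l)|}<1\text{ for all }j,l\}.$$

**(c)** *For $|p|<p_0$, $\Psi_\lambda$ is a bounded eigenfunction of $H(p)$ with eigenvalue $E_\lambda(p)$, and*
$$|E_{\lambda,k}|\le3\,|g(g-1)|\,N^2\,p_0^{\,1-k}\qquad(k\ge1).$$
*For $-p_0<p<p_0$, the $\Psi_\lambda$ form an orthogonal basis of the symmetric functions in $L^2((\mathbb R/2\pi\mathbb Z)^N)$.*

What is new is that $p_0$ is independent of $\lambda$, $N$ and $g$, together with the uniform bounds in (a) and (c). The basis property follows from the theory in [KT], and is included to show that every state is covered.

The constant $p_0$ is effective but very small, and I have not evaluated it. The numerical work in [T2] gives a radius of about $0.55$ for $N=2$, $g=2$, $\lambda=0$, so the best constant should be less than $1$.

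### Method

Sections 2 and 3 reduce the problem to a Baxter equation in one variable. In it, $N$, $g$ and $\lambda$ enter only through a tiling of the real line by intervals of two lengths. Section 4 proves an estimate valid for all such tilings, whatever the ratio of the lengths. Sections 5 and 6 treat the eigenfunctions.

The form of the Baxter equation is known. It quantizes the spectral curve of [DP] and belongs to the gauge-theory approach of [NS]; see [HSZ] and especially [GN]. I prove the version needed here directly. At $p=0$, the restriction $J_\lambda(t,0,\dots,0)$ used below is the separated polynomial of [KMS], and the tiling is the usual particle–hole picture of the Sutherland spectrum.

## 2. The Baxter equation

We drop the index $\lambda$. In Sections 2 and 3, statements about series hold coefficientwise in $p$. Put $\nu=Ng$ and
$$\phi(t)=\theta(t)^{\nu-1}\psi(t,0,\dots,0),\qquad Q(u)=\int_0^{2\pi}e^{-iut}\phi(t)\,dt.$$
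The coefficients of $Q$ are entire functions of $u$.

**Proposition 2.** *The functions $F_n(u)=P(u+ng)\,Q(u+n)$ satisfy*
$$\sum_{m\ge0}(-1)^mp^{m(m+1)/2}\bigl(F_{m+1/2}(u)-F_{-m-1/2}(u)\bigr)=0. \tag{2}$$

*Proof.* Number the coordinates $0,\dots,N-1$, and let $\mathbf e_I$ be the indicator vector of a set $I$ of indices. Consider Ruijsenaars' operators
$$(R_k\psi)(x)=\sum_{|I|=k}\frac{\Delta(x+gh\mathbf e_I)}{\Delta(x)}\,\psi(x+h\mathbf e_I),$$
where
$$\frac{\Delta(x+gh\mathbf e_I)}{\Delta(x)}=\prod_{j\in I,\ l\notin I}\frac{\theta(x_j-x_l+gh)}{\theta(x_j-x_l)}.$$
Since $\Delta\cdot R_k\psi$ is alternating, $R_k\psi$ is entire in $(x,h)$. Expanding $\prod_j(1-e^{-ihu}e^{h\partial_{x_j}+gh\partial_{y_j}})$ in two ways gives
$$\sum_k(-1)^ke^{-ikhu}R_k\psi=(ih)^NP(u)\psi+O(h^{N+1}). \tag{3}$$
The coefficient of each power of $h$ in (3) is a polynomial in $u$.

Evaluate $R_k\psi$ at $x(t)=(t,-gh,-2gh,\dots,-(N-1)gh)$, with $0<t<2\pi$ and $h$ small. The term of $I$ vanishes if $j\in I$ and $j-1\notin I$ for some $j\ge2$. So only $I=\{1,\dots,k\}$ and $I=\{0,\dots,k-1\}$ contribute. For these two sets, the factors containing $t$ telescope to
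$$\frac{\theta(t)}{\theta(t+kgh)}\qquad\text{and}\qquad\frac{\theta(t+Ngh)}{\theta(t+kgh)},$$
respectively. Therefore
$$\theta(t+kgh)\,(R_k\psi)(x(t))=\theta(t)f_k(t)+\theta(t+Ngh)f_{k-1}(t+h), \tag{4}$$
where $f_{-1}=f_N=0$ and, for $0\le k<N$,
$$f_k(t)=\psi\bigl(x(t)+h\mathbf e_{\{1,\dots,k\}}\bigr)\prod_{1\le j\le k<l<N}\frac{\theta((l-j+1)gh)}{\theta((l-j)gh)}.$$

Define a formal power series in $h$ by
$$G(t)=\exp\Bigl(\frac{e^{Ngh\partial_t}-e^{h\partial_t}}{e^{h\partial_t}-1}\log\theta(t)\Bigr)=\theta(t)^{\nu-1}\bigl(1+O(h)\bigr).$$
It satisfies $G(t)\theta(t+Ngh)=G(t+h)\theta(t+h)$. So $G(t)$ times the right side of (4) equals $(G\theta f_k)(t)+(G\theta f_{k-1})(t+h)$. The following sum therefore telescopes:
$$\sum_k(-1)^ke^{-kh\partial_t}\bigl[G(t)\,\theta(t+kgh)\,(R_k\psi)(x(t))\bigr]=0.$$

Insert the Fourier expansion $\theta(t)=\sum_{n\in\mathbb Z+1/2}\theta_ne^{int}$. We have $e^{-kh\partial_t}e^{inkgh}=e^{-ikhu}$ with $u=-i\partial_t-ng$. By (3), the coefficient of $h^N$ gives
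$$\sum_n\theta_n\,P(-i\partial_t-ng)\bigl[e^{int}\phi(t)\bigr]=0.$$

If $g>2$, then $\phi$ vanishes to order $\nu-1>N$ at $0$ and $2\pi$. Multiplying by $e^{-iut}$ and integrating by parts gives
$$\sum_n\theta_nP(u-ng)Q(u-n)=0.$$
Each coefficient of the left side is real-analytic in $g>0$ by Lemma 1, so the identity holds for all $g>0$. By Jacobi's triple product, $\theta_{\pm(m+1/2)}=\pm(-1)^mp^{m(m+1/2)}$ up to a common invertible factor. This proves (2). ∎

## 3. The tiling

Call the intervals $[a_j-\frac g2,a_j+\frac g2]$ *particles*. The gaps between consecutive particles have integer lengths $\lambda_j-\lambda_{j+1}$. Fill these gaps and the two outer half-lines with intervals of length $1$, called *holes*.

**Lemma 3.** *The function $Q_0$ is entire of order one. Its zeros are simple and are exactly the centres of the holes. Every coefficient of $Q/Q_0-1$ is rational in $u$ and vanishes at infinity.*

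*Proof.* We have $\phi=(2\sin\frac t2)^{\nu-1}\chi(t)$, where the coefficients of $\chi$ are trigonometric polynomials and $\chi(0)=1$. Cauchy's beta integral gives
$$Q_*(u):=\int_0^{2\pi}e^{-iut}\bigl(2\sin\tfrac t2\bigr)^{\nu-1}dt=\frac{2\pi\,\Gamma(\nu)\,e^{-i\pi u}}{\Gamma(\frac{\nu+1}2+u)\,\Gamma(\frac{\nu+1}2-u)}.$$
For $j\in\mathbb Z$, the ratio $Q_*(u-j)/Q_*(u)$ is rational and tends to $1$ at infinity. So $Q/Q_*$ has rational coefficients and tends to $1$. The same then holds for $Q/Q_0$.

Let $b$ run over the centres of the holes lying between particles, and put
$$\widetilde Q(u)=\frac{e^{-i\pi u}\prod_b(u-b)}{\Gamma(\frac{\nu+1}2-\lambda_N+u)\,\Gamma(\frac{\nu+1}2+\lambda_1-u)}.$$
This function has the stated zeros, and $\widetilde Q/Q_*$ is rational. Telescoping over each gap gives
$$\frac{\widetilde Q(u+\frac12)}{\widetilde Q(u-\frac12)}=\prod_j\frac{u-a_j-g/2}{u-a_j+g/2}.$$
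By (2) at $p=0$, $Q_0$ satisfies the same equation. So $Q_0/\widetilde Q$ is a nonzero periodic rational function, hence a constant. ∎

We now rescale $u$ so that the longer tiles have length $1$.

- If $g\ge1$, put $L(u)=P(gu)$, $S(u)=Q(gu)$ and $\epsilon=1/g$. Call the particles *long* and the holes *short*.
- If $g<1$, put $L=Q$, $S=P$ and $\epsilon=g$. Call the holes *long* and the particles *short*.

In both cases $\mathbb R$ is tiled by long tiles of length $1$ and short tiles of length $\epsilon\le1$. Let $\mathcal L$ and $\mathcal S$ be their sets of centres. Equation (2) holds with
$$F_n(u)=L(u+n)\,S(u+n\epsilon).$$
The function $L_0$ is entire of order at most one, with simple zeros exactly at $\mathcal L$. Put
$$A=S/S_0,\qquad B=L/L_0.$$
The coefficients of $A-1$ and $B-1$ are rational and vanish at infinity. Their poles are **simple** and lie in $\mathcal S$ and $\mathcal L$, respectively.

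## 4. The uniform estimate

### Setting

Fix $M\ge2$ and $r>0$. We work in the Banach algebra
$$\mathfrak A=\mathbb C[p]/(p^M),\qquad \Bigl\|\sum f_kp^k\Bigr\|=\sum|f_k|\,r^k,$$
with maximal ideal $\mathfrak m=(p)$. The maps $\exp$ and $\log$ are inverse isomorphisms between $\mathfrak m$ and $1+\mathfrak m$.

**In this section, $C$ and all implied constants are absolute.** They do not depend on the tiling, $\epsilon$, $M$ or $r$. We write $y=\operatorname{Im}u$.

By Hensel's lemma,
$$B(u)=\prod_{c\in\mathcal L}\Bigl(1-\frac{\delta_c}{u-c}\Bigr)$$
with unique $\delta_c\in\mathfrak m$, of which finitely many are nonzero. Define $\mathfrak m$-valued rational functions
$$\alpha=\log A,\qquad \gamma(u)=\alpha(u+\tfrac\epsilon2)-\alpha(u-\tfrac\epsilon2),$$
$$\sigma(u)=\log B(u+\tfrac12)-\log B(u-\tfrac12),\qquad \beta=\gamma+\sigma.$$
Since $F_{1/2}=F_{-1/2}$ at $p=0$, we have $F_{1/2}/F_{-1/2}=e^\beta$. The function $\beta$ vanishes to second order at infinity, and its poles are endpoints of tiles. Put
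$$T=\bigcup_{c\in\mathcal L}\{|\operatorname{Re}u-c|\le\epsilon/8\},\qquad X(r)=\sup_{u\in T}\,(1+y^2)\|\beta(u)\|.$$
Each of the finitely many coefficients of $(1+y^2)\beta$ is bounded on $T$. So $X$ is continuous, and $X(r)\to0$ as $r\to0$.

**Proposition 4.** *There are absolute constants $r_1,C_0>0$ such that, if $r\le r_1$ and $X(r)\le\frac18$, then $X(r)\le C_0\sqrt r$.*

We prove this in six steps, assuming $X(r)\le\frac18$ throughout.

### Step 1. The zeros of $L$

Integrate $\beta$ along the line $\operatorname{Re}u=c$, where $c\in\mathcal L$. The integral of $\gamma$ is zero, because $\alpha$ is holomorphic for $|\operatorname{Re}u-c|\le\epsilon/2$ and vanishes at infinity. The integral of $\sigma$ is $2\pi i\operatorname{res}_c\log B=-2\pi i\delta_c$. Hence
$$\delta_c=-\frac1{2\pi}\int_{\mathbb R}\beta(c+iy)\,dy,\qquad \|\delta_c\|\le\tfrac12X(r)\le\tfrac1{16}. \tag{5}$$

For $k\ge0$ let
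$$U_k=\{u:\ |u+t-c\pm\tfrac12|\ge\tfrac18\ \text{ for all }c\in\mathcal L,\ t\in[-k\epsilon,k\epsilon]\text{ and both signs}\}.$$
These sets decrease with $k$, and all of them contain $\{|y|\ge\frac18\}$. If $k\epsilon\le\frac18$, then $U_k$ also contains every strip $|\operatorname{Re}u-c|\le\frac14$ with $c\in\mathcal L$.

We have $\|\log(1-a)-\log(1-b)\|\le2\|a-b\|$ when $\|a\|,\|b\|\le\frac12$. Since the points of $\mathcal L$ are at least $1$ apart, it follows that
$$\|\sigma(u)\|\le\sum_{c\in\mathcal L}\frac{2\|\delta_c\|}{|(u-c)^2-\frac14|}\le C\qquad(u\in U_0). \tag{6}$$

### Step 2. Elimination of $S$

For $m\ge0$ put
$$w_m^\pm(u)=\frac{L(u\pm(m+\frac12))}{L(u\pm\frac12)}\prod_{j=1}^m\frac{L(u\pm(j\epsilon-\frac12))}{L(u\pm(j\epsilon+\frac12))}.$$
Repeated use of the identity
$$\frac{S(u+\frac\epsilon2)}{S(u-\frac\epsilon2)}=e^{\beta(u)}\,\frac{L(u-\frac12)}{L(u+\frac12)}$$
gives
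$$\frac{F_{\pm(m+1/2)}(u)}{F_{\pm1/2}(u)}=w_m^\pm(u)\exp\Bigl(\pm\sum_{j=1}^m\beta(u\pm j\epsilon)\Bigr).$$
So (2) says that $b=\beta$ solves the following equation at $z=p$:
$$b=\log\Sigma^--\log\Sigma^+,\qquad \Sigma^\pm=\sum_{m\ge0}(-1)^mz^{m(m+1)/2}\,w_m^\pm(u)\exp\Bigl(\pm\sum_{j=1}^mb(u\pm j\epsilon)\Bigr). \tag{7}$$

We claim that there is an absolute constant $C_1$ such that, for $m\ge1$ and $u\in U_m$,
$$\|w_m^\pm(u)\|\le C_1^{m^2},\qquad (1+y^2)\,\|w_m^+(u)-w_m^-(u)\|\le C_1^{m^2}. \tag{8}$$

The numerator and denominator of $w_m^\pm$ have the same number of factors and the same sum of shifts. The exponential factors in the Hadamard product of $L_0$ therefore cancel. With $v_c=u-c-\delta_c$, we get
$$w_m^\pm(u)=\prod_{c\in\mathcal L}\omega_m(\pm v_c),\qquad \omega_m(v)=\frac{v+m+\frac12}{v+\frac12}\prod_{j=1}^m\frac{v+j\epsilon-\frac12}{v+j\epsilon+\frac12}.$$

At most $17m$ centres satisfy $|u-c|\le8m$. By (5) and the definition of $U_m$, the inverse of each denominator has norm at most $16$. So each of these centres contributes a factor of norm at most $(1+16m)17^m\le17^{2m}$.

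For $|u-c|>8m$ we have $\|v_c^{-1}\|\le2/|u-c|$, and we expand $\log\omega_m$ in powers of $v_c^{-1}$. The linear term vanishes, so
$$\log\omega_m(\pm v_c)=\eta_mv_c^{-2}+O\bigl(m^4|u-c|^{-3}\bigr).$$
Here the number $\eta_m=O(m^3)$ is the same for both signs. The sum of the norms of these logarithms over all such $c$ is $O(m^2)$.

This proves the first bound in (8), and the second for $|y|\le8m$, after enlarging $C_1$. If $|y|>8m$, the expansion applies to every $c$, and the quadratic terms cancel in the difference:
$$\|\log w_m^+-\log w_m^-\|\le Cm^4\sum_c|u-c|^{-3}\le Cm^4y^{-2}.$$
The inequality $\|e^a-e^b\|\le\|a-b\|\,e^{\max(\|a\|,\|b\|)}$ completes the proof of (8).

### Step 3. Majorants

Treat $z$ in (7) as a new indeterminate. Then (7) has a unique solution $b=\sum_{k\ge1}z^kb_k(u)$ with $\mathfrak A$-valued meromorphic coefficients. At $z=p$, equation (7) has only one $\mathfrak m$-valued solution, by induction on the power of $p$. Hence
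$$\beta=\sum_{k\ge1}p^kb_k.$$

The formula for $b_k(u)$ involves only $w_m^\pm(u)$ with $m\le k$, and $b_l(u\pm j\epsilon)$ with $j\ge1$ and $l+j\le k$. If $u\in U_k$, then $u\in U_m$ and $u\pm j\epsilon\in U_l$ in these cases. By induction, $b_k$ has no pole in $U_k$. Put
$$n_k=\sup_{U_k}\,(1+y^2)\|b_k\|,\qquad n(z)=\sum_{l<k}n_lz^l,\qquad t(z)=\sum_{m\ge1}z^{m(m+1)/2}C_1^{m^2}e^{m\,n(z)}.$$

Write $\ll$ for domination of the norms of the coefficients up to order $z^k$. For $u\in U_k$, (8) gives
$$\Sigma^\pm-1\ll t,\qquad (1+y^2)(\Sigma^+-\Sigma^-)\ll2t.$$
For the second relation, write each difference of terms as
$$w^+e^{\xi^+}-w^-e^{\xi^-}=(w^+-w^-)+w^+(e^{\xi^+}-1)-w^-(e^{\xi^-}-1),$$
where $\xi^\pm$ are the exponents in (7), and use $(1+y^2)(e^{\xi^\pm}-1)\ll e^{mn}-1$. Expanding the logarithms in (7) now gives
$$(1+y^2)\,b\ll\frac{2t}{1-t}.$$

Choose an absolute constant $z_0>0$ with $\sum_{m\ge1}z_0^{m(m+1)/2}C_1^{m^2}e^m\le\frac13$. If $n(z_0)\le1$, then $t(z_0)\le\frac13$ and $2t(z_0)/(1-t(z_0))\le1$. So induction on $k$ gives $\sum_{l\le k}n_lz_0^l\le1$ for all $k$. In particular $n_k\le z_0^{-k}$.

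From now on assume $\rho:=r/z_0\le\frac12$, and put
$$K=\Bigl\lfloor\frac1{8\epsilon}\Bigr\rfloor,\qquad \beta_K=\sum_{k=1}^Kp^kb_k.$$
The sum is empty if $K=0$. We have proved
$$(1+y^2)\|\beta\|\le2\rho\quad\text{and}\quad\|\beta-\beta_K\|\le2\rho^{K+1}\qquad\text{for }|y|\ge\tfrac18, \tag{9}$$
$$\|\beta_K\|\le2\rho\qquad\text{for }|\operatorname{Re}u-c|\le\tfrac14,\ c\in\mathcal L. \tag{10}$$

It remains to bound $\beta-\beta_K$ on the part of $T$ where $|y|\le\frac18$. The $b_k$ with $k>K$ may have poles there. We use instead the fact that the poles of $A$ are simple. Fix $c\in\mathcal L$, and translate so that $c=0$.

### Step 4. Bounds for $A$ and $A^{-1}$ away from the poles

By (6), (9) and the hypothesis on $X$,
$$\|\gamma\|\le C\qquad\text{on }T\cup\{|y|\ge\tfrac18\}. \tag{11}$$

Let $|\operatorname{Re}u|\le\epsilon/2$ and $x_0=\frac14\operatorname{Re}u$. Integrate $\alpha(v)(\pi/\epsilon)^2\sin^{-2}(\pi(v-u)/\epsilon)$ around the strip $|\operatorname{Re}v-x_0|\le\epsilon/2$. The poles $s$ of $\alpha$ are real with $|s|\ge(1+\epsilon)/2$, so $v=u$ is the only pole in this strip. We obtain a form of Nörlund's summation formula:
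$$\alpha'(u)=\frac{\pi}{2\epsilon^2}\int_{\mathbb R}\frac{\gamma(x_0+it)\,dt}{\cos^2\bigl(\pi(x_0+it-u)/\epsilon\bigr)}.$$
The line of integration lies in $T$, and $|\cos(a+ib)|^2\ge\frac18\cosh^2b$ for real $a,b$ with $|a|\le3\pi/8$. Hence $\|\alpha'(u)\|\le C/\epsilon$ for $|\operatorname{Re}u|\le\epsilon/2$.

Integrate this bound, and then move horizontally in steps of $\epsilon$ using (11). For $\widetilde A=A/A(0)=e^{\alpha-\alpha(0)}$ we get
$$\|\widetilde A(u)^{\pm1}\|\le e^{C(1+|u|)/\epsilon}\qquad\text{if }|\operatorname{Re}u|\le\tfrac58\epsilon\ \text{ or }\ |y|\ge\tfrac18. \tag{12}$$

### Step 5. An upper bound on a wider rectangle

Let $\Pi(u)=\prod_s(1-u/s)e^{u/s}$, the product being over the finitely many poles of $A$. The short tiles have disjoint interiors and lie outside $(-\frac12,\frac12)$. By convexity,
$$\sum_ss^{-2}\le\frac1\epsilon\int_{|t|\ge1/2}t^{-2}\,dt=\frac4\epsilon.$$
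Since $|(1-\zeta)e^\zeta|\le e^{|\zeta|^2/2}$ for all $\zeta\in\mathbb C$, we have $|\Pi(u)|\le e^{2|u|^2/\epsilon}$.

The function $\widetilde A(u)\Pi(u)e^{-3u^2/\epsilon}$ is entire, because the poles of $A$ are simple. It tends to zero at both ends of the strip $|y|\le\frac18$. By (12), its norm is at most $e^{C/\epsilon}$ on the boundary of that strip. The maximum principle gives the same bound inside.

Suppose $|\operatorname{Re}u|\le\frac14+\frac\epsilon2$ and $|y|\le\frac18$. Then $|\operatorname{Re}(u/s)|\le\frac34$ and $|\operatorname{Im}(u/s)|\le\frac14$, so $|u/s|\le\frac45$. Hence $|\log(1-u/s)+u/s|\le Cs^{-2}$, and $|\Pi(u)|\ge e^{-C/\epsilon}$. Therefore
$$\|\widetilde A(u)\|\le e^{C/\epsilon}\qquad\text{for }|\operatorname{Re}u|\le\tfrac14+\tfrac\epsilon2,\ |y|\le\tfrac18. \tag{13}$$

### Step 6. Crossing the real axis

On the rectangle $|\operatorname{Re}u|\le\frac14$, $|y|\le\frac18$, consider the holomorphic function
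$$\mathcal E(u)=\widetilde A(u+\tfrac\epsilon2)\,e^{\sigma(u)-\beta_K(u)}-\widetilde A(u-\tfrac\epsilon2)=\widetilde A(u-\tfrac\epsilon2)\bigl(e^{\beta(u)-\beta_K(u)}-1\bigr).$$
The first expression, with (6), (10) and (13), gives $\|\mathcal E\|\le e^{C/\epsilon}$ on the whole rectangle. The second, with (9) and (12), gives $\|\mathcal E\|\le e^{C/\epsilon}\rho^{K+1}$ on its horizontal sides.

Multiply $\mathcal E$ by
$$\exp\Bigl((K+1)\log(1/\rho)\,\frac{\cos2\pi u}{\cosh(\pi/4)}\Bigr).$$
This factor has modulus $1$ on the vertical sides and modulus at most $\rho^{-(K+1)}$ on the horizontal sides. For $|\operatorname{Re}u|\le\frac18$ its modulus is at least $\rho^{-(K+1)/2}$, since $\cos(\pi/4)/\cosh(\pi/4)>\frac12$. The maximum principle therefore gives $\|\mathcal E\|\le e^{C/\epsilon}\rho^{(K+1)/2}$ on that part of the rectangle.

Now let $|\operatorname{Re}u|\le\epsilon/8$ and $|y|\le\frac18$. By (12), $\|\widetilde A(u-\frac\epsilon2)^{-1}\|\le e^{C/\epsilon}$. Since $1/\epsilon\le8(K+1)$, there is an absolute constant $C_2$ with
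$$\|e^{\beta-\beta_K}-1\|\le\bigl(C_2\sqrt\rho\,\bigr)^{K+1}.$$

Choose $r_1\le z_0/2$ so that $C_2\sqrt\rho\le\frac12$ for $r\le r_1$. The logarithmic series then gives $\|\beta-\beta_K\|\le2C_2\sqrt\rho$. Since $c\in\mathcal L$ was arbitrary, this bound together with (9) and (10) gives $X(r)\le C_0\sqrt r$. Proposition 4 is proved. ∎

### Proof of part (a)

Put
$$p_0=\min\{r_1,\ (16C_0)^{-2},\ \tfrac1{10}\}.$$
By Proposition 4, $X$ takes no value in $(\frac1{16},\frac18]$ on $(0,p_0]$. It is continuous and tends to $0$ as $r\to0$. Hence $X(p_0)\le\frac1{16}$ for every $M$. Take $r=p_0$.

Suppose $g\ge1$. The long tiles are the particles, and (5) gives $\|\delta_c\|\le\frac1{32}$. The $\delta_c$ for different $M$ are truncations of a single series with no constant term. Letting $M\to\infty$ proves (a).

Suppose $g<1$. Then $P=P_0e^\alpha$, and all poles of $\gamma$ lie in $[a_N-\frac g2,a_1+\frac g2]$. Enclose them in the rectangle bounded by the lines $y=\pm\frac18$ and by the vertical lines through the hole centres $a_N-\frac{g+1}2$ and $a_1+\frac{g+1}2$. Bound (11) holds on this contour. So each Laurent coefficient of $\gamma$ at infinity has norm bounded independently of $M$.

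Write $\alpha=\sum_{k\ge1}\alpha_ku^{-k}$. The coefficient of $u^{-k-1}$ in $\gamma$ is $-k\epsilon\alpha_k$ plus a linear combination of $\alpha_1,\dots,\alpha_{k-1}$. So each $\|\alpha_k\|$ is bounded independently of $M$. The $d_k$ are polynomials in $\alpha_1,\dots,\alpha_N$, so they converge absolutely for $|p|\le p_0$. ∎

## 5. The eigenfunctions

We prove (b). Constants may now depend on $N$, $g$ and $\lambda$. Fix $0<r\le p_0$, and let $\mathfrak A_r$ be the Banach algebra of power series with $\sum|f_k|r^k<\infty$. By (a), every $d_k$ lies in $\mathfrak A_r$. As in the Heckman–Opdam theory [HO], we treat the eigenvalue equations as a system of finite rank.

**Lemma 5.** *Every Taylor coefficient of $\psi$ at $x=0$ lies in $\mathfrak A_r$.*

*Proof.* Let $\mathcal P_n$ be the space of homogeneous symmetric polynomials of degree $n$ in $x$. The operator $D_k$ preserves symmetric power series in $x$, and its matrix entries are holomorphic in $|p|<1$. It lowers degree by at most $k$. The part that lowers degree by exactly $k$ is obtained by replacing $\theta(t)$ by $t$, so it does not depend on $p$.

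For $\mu\in\mathbb Z_{\ge0}^N$ with $\sum k\mu_k=n$, put $D^\mu=\prod_kD_k^{\mu_k}$. Let $f^{(n)}\in\mathcal P_n$ be the component of degree $n$ of a symmetric series $f$. Then
$$(D^\mu f)(0)=\ell_\mu(f^{(n)})+\bigl(\text{a linear form in }f^{(0)},\dots,f^{(n-1)}\bigr). \tag{14}$$
Here $\ell_\mu\in\mathcal P_n^*$ is independent of $p$, and the remaining coefficients lie in $\mathfrak A_r$.

There are $\dim\mathcal P_n$ such $\mu$. We claim that the $\ell_\mu$ are linearly independent. Suppose $\sum c_\mu\ell_\mu=0$, with $n\ge1$. Put $q=\sum_\mu c_\mu\prod_ke_k^{\mu_k}$, where the $e_k$ are the elementary symmetric polynomials.

Apply (14) at $p=0$ to $f=J_{m\kappa}$, with $\kappa$ dominant and $m\to\infty$. By (F2), $J_{m\kappa}$ is a convex combination of exponentials with frequencies $O(m)$. Its derivatives of order less than $n$ at $0$ are therefore $O(m^{n-1})$. On the other hand, (F2) gives
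$$\sum_\mu c_\mu(D^\mu J_{m\kappa})(0)=m^nq(\kappa)+O(m^{n-1}).$$
So $q(\kappa)=0$ for all dominant $\kappa$. Hence $q=0$ and all $c_\mu$ vanish.

Thus the $\ell_\mu$ form a basis of $\mathcal P_n^*$. Since $\psi(0)=1$ and $(D^\mu\psi)(0)=\prod_kd_k^{\mu_k}\in\mathfrak A_r$, the lemma follows from (14) by induction on $n$. ∎

**A first-order system.** The principal part of $D_k$ is $e_k(-i\partial)$. Every homogeneous polynomial of degree $\binom N2+1$ lies in the ideal $(e_1,\dots,e_N)$. So the equations $D_k\psi=d_k\psi$ express every derivative of $\psi$ of that order through lower derivatives. The vector $Y=(\partial^\kappa\psi)_{|\kappa|\le\binom N2}$ therefore satisfies
$$\partial_{x_j}Y=W_j(x)\,Y. \tag{15}$$
The entries of $W_j$ are fixed polynomials in the $d_k$ and in the derivatives of the functions $\log\theta(x_l-x_{l'})$.

**Convergence at one point.** Fix a real point $x^*$ with $0<|x_j^*-x_l^*|\le\frac12$ for $j\ne l$. The function $x\mapsto\psi(sx)$ satisfies the same equations as $\psi$, with $\theta(t)$ replaced by $\theta(st)/s$ and $d_k$ replaced by $s^kd_k$. Hence the vector
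$$Z(s)=\bigl(s^{|\kappa|}(\partial^\kappa\psi)(sx^*)\bigr)_\kappa$$
satisfies an equation $sZ'=W(s)Z$ with $W(s)=\sum_{j\ge0}W^{(j)}s^j$.

The logarithmic $t$-derivatives of $\theta(st)/s$ at $t=x_j^*-x_l^*$ are holomorphic for $|s|<2$ and $|p|<1/e$. So $C_*:=\sum_j\|W^{(j)}\|$ is finite, where the norms are operator norms over $\mathfrak A_r$.

Write $Z=\sum Z_ns^n$. By Lemma 5, each $\|Z_n\|$ is finite. The differential equation gives
$$n\|Z_n\|\le C_*\max_{j\le n}\|Z_j\|.$$
For $n>C_*$ this forces $\|Z_n\|\le\max_{j<n}\|Z_j\|$. So the $Z_n$ are bounded, and the entries of $Y(x^*/2)$ lie in $\mathfrak A_r$.

**Propagation.** Let
$$\Omega_r=\{x\in\mathbb C^N:\ r\,e^{|\operatorname{Im}(x_j-x_l)|}<1\text{ for all }j,l\}.$$
Let $\Omega_r'$ be the complement in $\Omega_r$ of the hyperplanes $x_j-x_l\in2\pi\mathbb Z$ with $j\ne l$. The set $\Omega_r'$ is connected, and the $\|W_j\|$ are locally bounded on it. Apply Gronwall's inequality to (15) modulo $p^M$, along paths starting at $x^*/2$. The resulting bounds do not depend on $M$. So $\|\psi(x)\|$ is locally bounded on $\Omega_r'$.

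Now let $x^0\in\Omega_r$. For small fixed $\eta>0$ and $x$ near $x^0$, the circles $\{x+\zeta x^*:|\zeta|=\eta\}$ lie in a compact subset of $\Omega_r'$. Modulo $p^M$ the function $\psi$ is entire, so the maximum principle in $\zeta$ bounds $\|\psi(x)\|$ near $x^0$, uniformly in $M$.

Thus $\|\psi(x)\|$ is locally bounded on $\Omega_r$. Since $r\le p_0$ was arbitrary, (b) follows. ∎

## 6. Proof of part (c)

As in [KT], realize $H(0)$ on the symmetric $L^2$ functions as the self-adjoint operator with orthogonal eigenbasis $|\Delta_0|^gJ_\mu$. It has compact resolvent. By (1), $H(p)-H(0)$ is a bounded multiplication operator, and
$$\|H(p)-H(0)\|\le|g(g-1)|\,N(N-1)\frac{|p|}{(1-|p|)^3}\le\tfrac32|g(g-1)|\,N^2|p|\qquad(|p|\le\tfrac1{10}). \tag{16}$$

**Domain.** By (b), $\Psi_\lambda=|\Delta_0|^gf$, where $f$ is symmetric and real-analytic on the torus and $f(0)=1$. So $\Psi_\lambda$ is bounded and nonzero. Up to an additive constant,
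$$|\Delta_0|^{-g}H(0)|\Delta_0|^g=-\frac12\sum_j\partial_{x_j}^2-\frac g2\sum_{j<l}\cot\frac{x_j-x_l}2\,(\partial_{x_j}-\partial_{x_l}).$$
This operator is continuous from symmetric $C^2$ functions to $L^\infty$. Approximating $f$ in $C^2$ by elements of $\Lambda$ shows that $\Psi_\lambda$ lies in the domain of $H(0)$. Hence $H(p)\Psi_\lambda=E_\lambda(p)\Psi_\lambda$ in $L^2$.

**Coefficient bound.** Since $H(0)$ is self-adjoint, pairing the eigenvalue equation with $\Psi_\lambda$ gives $|\operatorname{Im}E_\lambda(p)|\le\|H(p)-H(0)\|$. For $k\ge1$ and $r<p_0$, Fourier expansion on the circle $|p|=r$ gives
$$|E_{\lambda,k}|\,r^k\le2\max_{|p|=r}|\operatorname{Im}E_\lambda(p)|.$$
Using (16) and letting $r\to p_0$ proves the stated bound.

**Orthogonality.** For real $p$, the $D_k$ are symmetric for the weight $|\Delta|^{2g}$ on real-analytic symmetric functions. This is [KT, Proposition 4.4], after the centre of mass is separated. If $\lambda\ne\mu$, then $P_\lambda\ne P_\mu$ for small $p$, so $\langle\Psi_\lambda,\Psi_\mu\rangle=0$ for small real $p$. By analyticity this holds on all of $(-p_0,p_0)$.

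**Completeness.** By [K, Theorem VII.3.9], a self-adjoint holomorphic family of type (A) with compact resolvent has an orthonormal eigenbasis that is real-analytic in the parameter. Let $\varphi_n(p)$ be such a basis for $H(p)$ on $(-1,1)$.

Fix $n$, and let $I$ be the finite set of $\lambda$ for which $E_\lambda(0)$ is the eigenvalue of $\varphi_n(0)$. For small real $p$, the spectral subspace of the eigenvalues near this one has dimension $|I|$. It is therefore spanned by the $\Psi_\lambda$ with $\lambda\in I$, and
$$\sum_{\lambda\in I}\frac{|\langle\varphi_n,\Psi_\lambda\rangle|^2}{\langle\Psi_\lambda,\Psi_\lambda\rangle}=1.$$
This real-analytic identity persists on $(-p_0,p_0)$. So every $\varphi_n(p)$ lies in the span of the $\Psi_\lambda$, and the theorem is proved. ∎
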